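# Finitely Many Groups in the Periodic Table of Hartree–Fock and Kohn–Sham Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider molecules in unrestricted Hartree–Fock theory and in Kohn–Sham theory with a local exchange-correlation energy. For every $\varepsilon>0$, we divide the atomic numbers into finitely many classes whose members are interchangeable in all molecules: replacing a nucleus by another one of its class changes the binding energy by at most $\varepsilon$. The other nuclei may have any number, charges and positions, provided they keep a prescribed distance from the replaced one. Consequently, a bounded number of electrons per atom reproduces the binding energies of all molecules with separated nuclei to any prescribed accuracy per atom. Moreover, every sequence of elements has a subsequence along which the Born–Oppenheimer surfaces of all compounds converge.

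**Mathematics Subject Classification (2020).** 81V55, 81V45, 35Q40, 49S05.

**Keywords.** Hartree–Fock theory, Kohn–Sham theory, ionization conjecture, periodic table, pseudopotential.

## 1. Introduction and Main Results

An atom of nuclear charge $Z$ has an energy of order $Z^{7/3}$, yet heavy atoms behave chemically like light ones. The ionization conjecture is the weakest mathematical form of this observation. It says that the excess charge, the ionization energy and the radius stay bounded as $Z\to\infty$. The periodic table says much more: the elements fall into a few groups, and members of one group can replace each other in compounds.

The boundedness problem is now well understood. Benguria and Lieb [BL] bounded the excess charge in Thomas–Fermi–von Weizsäcker (TFW) theory, and Solovej [S2] proved the conjecture for Hartree–Fock atoms. In Thomas–Fermi–Dirac–von Weizsäcker theory, Frank, Nam and Van Den Bosch [FNV] treated atoms. Wu [W] treated molecules, with constants depending on the number $K$ of nuclei, and Chen and Wu [CW] obtained an excess charge linear in $K$. For the many-body Schrödinger operator, OpenAI [O] bounded the molecular excess charge and proved the generalized ionization conjecture of [S3] for atoms. Born–Oppenheimer energies at short distances were compared with Thomas–Fermi theory by Samojlow [Sa] in reduced Hartree–Fock theory and by Goto [G] in Kohn–Sham theory. At chemical distances, all these estimates leave an error of order one, which is the size of a bond energy.

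Much less is known below that order. In TFW theory, which has no shells, Solovej [S1] showed that atoms and molecules have limits as the nuclear charges grow. Bjerg and Solovej [BS] asked why the atoms of one group are chemically similar. They answered this for the one-electron operator with the atomic Thomas–Fermi potential, which converges along a sequence $Z_n\to\infty$ exactly when a fixed multiple of $Z_n^{1/3}$ converges modulo one. For Kohn–Sham atoms, there is numerical evidence that ionization energies converge down the columns of the table [CSPB].

A closely related question is the transferability of pseudopotentials [HSC]: can a heavy atom be replaced by an object with few electrons, chosen once for all molecules? Cancès and Mourad [CM] constructed optimal norm-conserving pseudopotentials for a fixed atom, but we know of no error bound that is uniform in the element and its environment.

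We study these questions in two self-consistent orbital models. A *molecule* $M$ consists of charges $Z_1,\dots,Z_K\in\mathbb N^+$ at distinct points $R_1,\dots,R_K\in\mathbb R^3$. Set
$$V(x):=\sum_j\frac{Z_j}{|x-R_j|},\qquad Z_M:=\sum_jZ_j .$$
Let $\mathfrak H:=L^2(\mathbb R^3;\mathbb C^2)$, and let $\mathcal A$ be the set of operators $0\le\gamma\le1$ on $\mathfrak H$ with $\operatorname{Tr}(1-\Delta)\gamma<\infty$. We write $\rho_\gamma$ for the density of $\gamma$. The energy is
$$\mathcal E_M(\gamma):=\operatorname{Tr}(-\Delta\gamma)-\int V\rho_\gamma+D(\rho_\gamma)-\theta X(\gamma)+\int g(\rho_\gamma)+\sum_{j<k}\frac{Z_jZ_k}{|R_j-R_k|},\tag{1.1}$$
where, with spin indices summed in $|\gamma(x,y)|^2$,
$$D(\rho):=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,\qquad X(\gamma):=\frac12\iint\frac{|\gamma(x,y)|^2}{|x-y|}\,dx\,dy .$$
One of the following models is fixed throughout.

* **Hartree–Fock (HF):** $\theta=1$ and $g=0$.
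* **Kohn–Sham (KS):** $\theta=0$, and $g\in C^1([0,\infty))$ satisfies $g(0)=0$ and $|g'(t)|\le Ct^{1/3}$. This is the local density approximation with fractional occupations (cf. [AC]). It includes Dirac exchange and reduced HF theory.

For an integer net charge $q\le Z_M$, we define the ground-state energy and the binding energy by
$$E(M,q):=\inf\{\mathcal E_M(\gamma):\gamma\in\mathcal A,\ \operatorname{Tr}\gamma\le Z_M-q\},\qquad \mathcal B(M,q):=E(M,q)-\sum_jE_{\rm at}(Z_j),\tag{1.2}$$
where $E_{\rm at}(Z)$ is the energy of the neutral atom. Requiring equality in the trace constraint gives the same infimum, because electrons can be sent to infinity. By Lieb's variational principle [L], in the HF case $E(M,q)$ is the usual infimum over Slater determinants.

Our main result is the following.

**Theorem 1.1.** *For all $\varepsilon,d,q_0>0$, there is a partition of $\mathbb N^+$ into finitely many classes with the following property. Let $M$ be any molecule with $|R_j-R_1|\ge d$ for all $j\ge2$. Let $M'$ be obtained from $M$ by replacing $Z_1$ with any member of its class. Then*
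$$|\mathcal B(M',q)-\mathcal B(M,q)|\le\varepsilon\quad\text{for every integer } q\le\min\{q_0,Z_M\}.\tag{1.3}$$

Neither the partition nor the error depends on $K$, on $Z_2,\dots,Z_K$, or on the distances between $R_2,\dots,R_K$. Taking differences in (1.3) shows that the replacement changes ionization energies, electron affinities and energy differences between geometries by at most $2\varepsilon$, however large the molecule is. The distance $d$ is necessary, since $\mathcal B$ diverges like $Z_1Z_2/|R_1-R_2|$ when two nuclei meet.

Choosing the lightest member of each class gives transferable pseudopotentials. They are simply the Coulomb potentials of light nuclei.

**Theorem 1.2.** *For all $\varepsilon,d,q_0>0$, there exist $Z_*\in\mathbb N^+$ and a map $p:\mathbb N^+\to\{1,\dots,Z_*\}$ with the following property. Let $M$ be any molecule whose nuclei have mutual distances at least $d$, and let $p(M)$ have the charges $p(Z_j)$ at the same positions. Then*
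$$|\mathcal B(p(M),q)-\mathcal B(M,q)|\le\varepsilon\,\#\{j:Z_j>Z_*\}\quad\text{for every integer } q\le\min\{q_0,Z_M\}.$$

We also obtain elements of infinite atomic number, together with all their compounds. For a nonempty set $I\subset\{1,\dots,K\}$, let $M^I[z]$ be the molecule obtained by giving the charge $z$ to the nuclei in $I$.

**Theorem 1.3.** *Every sequence of integers $z_n\to\infty$ has a subsequence along which*
$$|I|^{-1}\,\mathcal B(M^I[z_n],q)$$
*converges to a finite limit for all $M$, $I$ and $q$. For all $d,q_0>0$, the convergence is uniform over molecules with internuclear distances at least $d$, over all $I$, and over $q\le q_0$.*

In particular, this limit commutes with the upper and lower thermodynamic limits of the binding energy per atom.

These results have three limitations. The proof does not identify the classes, so it gives no value for $Z_*$. It does not decide whether the classes recur periodically in $Z^{1/3}$, or whether more than one infinite class is needed. Finally, it uses one-body density matrices in an essential way, and we make no claim for the many-body Schrödinger operator.

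Unlike [S2, FNV, W], we make no comparison with Thomas–Fermi theory. In fact, we never determine the state of the inner electrons. The proof has three steps.

First, we bound the density and the potential away from the replaced nucleus, uniformly in the molecule. As in [BL, S1], we apply a maximum principle to a combination of $\sqrt\rho$ and the electrostatic potential. Our equations contain no Thomas–Fermi term, so we bring in the Pauli principle through a nonlinear Harnack estimate and the Lieb–Thirring inequality.

Second, we take the core of a ground state of one molecule and transplant it into another molecule. A plain cutoff would cost an energy of order one. Even a small relative change of the core could cost an unbounded amount. We therefore leave both the core and the environment unchanged, and rebuild only the off-diagonal block of the density matrix. This costs at most $\varepsilon$ when finitely many bounded data of the two cores nearly agree.

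Third, we attach to each element the set of data and core energies that it realizes in all its compounds. After rounding, only finitely many such sets are possible, and they define the classes.

Sections 2, 3 and 4 carry out these three steps.

## 2. Pointwise Bounds for Confined Minimizers

We fix $d\le1$ and $q_0\ge1$, which is no loss of generality. Constants $C,c>0$ depend only on $g$, $d$ and $q_0$, and further dependence is shown by subscripts. We write $B_r:=B(0,r)$. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_{\rm tr}$ and $\|\cdot\|_{\rm HS}$.

We use the Lieb–Thirring inequality [LT] in the form
$$\int\rho_G^{5/3}\le C\|G\|^{2/3}\operatorname{Tr}(-\Delta G)\quad\text{for }G\ge0.\tag{2.1}$$
Every $\gamma\in\mathcal A$ also satisfies
$$|\gamma(x,y)|^2\le\rho_\gamma(x)\rho_\gamma(y),\qquad\int|\gamma(x,y)|^2dy=\rho_{\gamma^2}(x)\le\rho_\gamma(x).\tag{2.2}$$

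Let $\Omega$ be an open ball containing the nuclei. Let $\mathcal A_\Omega$ consist of those $\gamma\in\mathcal A$ whose occupied eigenfunctions lie in $H^1_0(\Omega)$. Set $N:=Z_M-q$. For $\Lambda>0$, consider on $\mathcal A_\Omega$ the penalized functional
$$\mathcal P(\gamma):=\mathcal E_M(\gamma)+\Lambda[\operatorname{Tr}\gamma-N]_+ .\tag{2.3}$$
Since $X(\gamma)\le D(\rho_\gamma)$ and $\Omega$ is bounded, (2.1) bounds the kinetic energy along minimizing sequences. Rellich's theorem then yields a minimizer $\gamma$.

Write $\rho:=\rho_\gamma$ and $\phi:=V-\rho*|\cdot|^{-1}$. Let $\mathsf X\ge0$ be the operator with kernel $\gamma(x,y)/|x-y|$, and let
$$h:=-\Delta-\phi+g'(\rho)-\theta\mathsf X$$
with Dirichlet conditions on $\partial\Omega$. This operator has compact resolvent. Since $\mathcal A_\Omega$ is convex, $\gamma$ also minimizes $G\mapsto\operatorname{Tr}(hG)+\Lambda[\operatorname{Tr}G-N]_+$. Hence there is $\mu\in[-\Lambda,0]$ such that
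$$\mathbb 1(h<\mu)\le\gamma\le\mathbb 1(h\le\mu),\qquad \mu=0\ \text{ if }\operatorname{Tr}\gamma<N,\qquad\mu=-\Lambda\ \text{ if }\operatorname{Tr}\gamma>N.\tag{2.4}$$
Thus $\gamma=\sum_in_i|f_i\rangle\langle f_i|$ is a finite sum with $hf_i=\lambda_if_i$ and $\lambda_i\le\mu$. The $f_i$ belong to $H^2(\Omega)\cap H_0^1(\Omega)$, so $\rho$ is continuous on $\mathbb R^3$.

Define
$$v(x):=|g'(\rho(x))|+\frac{\theta}{\rho(x)}\int\frac{|\gamma(x,y)|^2}{|x-y|}\,dy,$$
with $v:=0$ where $\rho=0$. By (2.2), for every $r>0$,
$$v(x)\le C\rho(x)^{1/3}+\frac1r+\int_{B(x,r)}\frac{\rho(y)}{|x-y|}\,dy,\tag{2.5}$$
$$\int\frac{|\gamma(x,y)|^2}{|x-y|^2}\,dy\le\rho(x)\Big(r^{-2}+4\pi r\sup_{B(x,r)}\rho\Big).\tag{2.6}$$

The eigenvalue equations give $-\operatorname{Re}\sum_in_i\overline{f_i}\cdot\Delta f_i\le(\phi+\mu+v)\rho$ in $\Omega$. Kato's inequality and an integration by parts give, respectively,
$$-\Delta\sqrt\rho\le(\phi+\mu+v)\sqrt\rho\quad\text{in }\mathcal D'(\mathbb R^3),\tag{2.7}$$
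$$\operatorname{Tr}(-\Delta\,\chi\gamma\chi)\le\int\big[\chi^2(\phi+\mu+v)+|\nabla\chi|^2\big]\rho\quad\text{for real }\chi\in C_c^\infty(\mathbb R^3).\tag{2.8}$$
In (2.7) we used that a nonnegative subsolution in $H^1_0(\Omega)$ remains a subsolution when extended by zero.

Now set
$$w:=\sup_{\mathbb R^3}(\sqrt\rho-\phi-\mu),\qquad u:=\phi+\mu+w .$$
The number $w$ is finite, and letting $|x|\to\infty$ shows that $w\ge|\mu|$. Since $u\ge\sqrt\rho$,
$$\nu:=-\Delta u+4\pi u^2=4\pi\Big(\sum_jZ_j\delta_{R_j}+u^2-\rho\Big)\tag{2.9}$$
is a nonnegative measure. This alone gives a Harnack estimate.

**Lemma 2.1.** *There is a universal $c_0\in(0,1)$ such that $u(x_0)\le c_0r^{-2}$ implies*
$$\nu(B(x_0,r))\le r^{-1}\quad\text{and}\quad\|u\|_{L^{5/2}(B(x_0,r/2))}\le Cr^{-4/5}.$$

**Proof.** Replacing $u$ by $r^2u(x_0+r\,\cdot)$, we may take $x_0=0$ and $r=1$. Let $m\in(0,1]$ be a small universal constant, and suppose that $\nu(B_1)\ge m$. Let $\nu'\le\nu$ be the multiple of $\mathbb 1_{B_1}\nu$ with mass $m$. With the Dirichlet Green function $G$ of $-\Delta$ in $B_2$, set
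$$f:=G\nu',\qquad \underline u:=f-4\pi G(f^2).$$
Then $-\Delta(\underline u-u)\le4\pi(u^2-f^2)$, and the right side is nonpositive where $\underline u>u$. By Kato's inequality, $[\underline u-u]_+$ is subharmonic. It is bounded by $f$, which vanishes on $\partial B_2$. Hence $u\ge\underline u$.

The Cauchy–Schwarz inequality gives $f(y)^2\le m\int G(y,z)^2d\nu'(z)$. For $|z|\le1$, we have
$$\int G(0,y)G(y,z)^2dy\le C|z|^{-1}\le CG(0,z).$$
Thus $G(f^2)(0)\le Cmf(0)$. The origin is not a nucleus, so $u$ and $\underline u$ are continuous there. For small $m$ we obtain $u(0)\ge f(0)/2\ge m/(16\pi)$. With $c_0:=m/(32\pi)$ this contradicts the assumption, and therefore $\nu(B_1)\le1$.

Next let
$$f_1:=(\mathbb 1_{B_1}\nu)*(4\pi|\cdot|)^{-1},\qquad b(x):=2(1-|x|^2)^{-2}.$$
Since $\Delta b\le4\pi b^2$, we have $-\Delta(u-f_1-b)\le4\pi(b^2-u^2)$ in $B_1$. So $[u-f_1-b]_+$ is subharmonic. It vanishes near $\partial B_1$, because $u$ has only finitely many singularities, all of Coulomb type. Hence $u\le f_1+b$, which gives the $L^{5/2}$ bound. ∎

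The Pauli principle improves the inequality $\sqrt\rho\le u$ by a power.

**Lemma 2.2.** *We have $\sqrt\rho+v\le C(1+u)^{9/10}$ in $\mathbb R^3$.*

**Proof.** Fix a point $x_0$ that is not a nucleus, and define $r\le1$ by $c_0r^{-2}=1+u(x_0)$. Lemma 2.1 and $\rho\le u^2$ give
$$\int_{B(x_0,r/2)}\rho\le Cr^{-1}.$$
Let $W:=u+v$, so that $\phi+\mu+v\le W$. By Lemma 2.1, by (2.5) with radius $r/4$, and by $\rho^{1/3}\le1+u$,
$$\|W\|_{L^{5/2}(B(x_0,r/4))}\le Cr^{-4/5}.\tag{2.10}$$

Take $0\le\chi\le1$ supported in $B(x_0,r/4)$, equal to one on $B(x_0,r/8)$, with $|\nabla\chi|\le C/r$. From (2.1), (2.8) and Young's inequality,
$$\int(\chi^2\rho)^{5/3}\le C\int_{B(x_0,r/4)}W^{5/2}+Cr^{-3}\le Cr^{-3}.$$
Hölder's inequality gives $\int_{B(x_0,r/8)}\rho\le Cr^{-3/5}$.

We now use the local boundedness theorem [HL, Theorem 4.1]. If $0\le\psi\in H^1(B_s)$ satisfies $-\Delta\psi\le W\psi$, then
$$\sup_{B_{s/2}}\psi^2\le C's^{-3}\int_{B_s}\psi^2,$$
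where $C'$ depends only on a bound for $s^{4/5}\|W\|_{L^{5/2}(B_s)}$. By (2.7) and (2.10), it yields $\rho\le Cr^{-18/5}$ on $B(x_0,r/16)$. Then (2.5) with radius $r/16$ gives $v(x_0)\le Cr^{-8/5}$. Hence $\sqrt{\rho(x_0)}+v(x_0)\le Cr^{-9/5}$, as claimed. ∎

We can now bound $w$, and with it the chemical potential.

**Lemma 2.3.** *There are constants $Z_0\ge q_0$ and $w_0>0$, independent of $M$, $\Omega$ and $\Lambda$, such that $w\le w_0$ whenever $q\le q_0$ and $Z_1\ge Z_0$.*

**Proof.** By Lemma 2.2, there is $C_0$ such that $4\pi\sqrt\rho+v\le u/2+C_0$. Choose $r_0$ so small that
$$c_0r_0^{-2}\ge4C_0,\qquad \frac{c_0}{4r_0}>q_0 .$$
Set $Z_0:=r_0^{-1}$ and $w_0:=2c_0r_0^{-2}$, and suppose that $w>w_0$.

The function $y:=u-\sqrt\rho$ has infimum zero and satisfies $y\ge u/2-C_0$. By (2.7) and (2.9),
$$-\Delta y\ge\sqrt\rho\,\big(w-u-v-4\pi\sqrt\rho\big)\ge\sqrt\rho\,(w-3y-4C_0).$$
Since $w\ge8C_0$, the function $y$ is superharmonic on $\{y<w/6\}$. Therefore $Y:=\min\{y,w/6\}$ is continuous, nonnegative and superharmonic on $\mathbb R^3$. It is positive near the nuclei, hence everywhere.

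It follows that $y$ approaches its infimum at infinity, which means that $\mu=-w<0$. By (2.4), $\operatorname{Tr}\gamma\ge N$. Outside $\Omega$ we now have $y=\phi$, so
$$\lim_{|x|\to\infty}|x|\,Y(x)=Z_M-\operatorname{Tr}\gamma\le q_0.\tag{2.11}$$

For $x_0\in B(R_1,r_0)$ we have $\nu(B(x_0,r_0))\ge4\pi Z_1>r_0^{-1}$. Lemma 2.1 then forces $u(x_0)>c_0r_0^{-2}$. Hence $Y\ge c_0r_0^{-2}/4$ on $B(R_1,r_0)$. Outside this ball, the minimum principle gives $Y(x)\ge c_0/(4r_0|x-R_1|)$. This contradicts (2.11). ∎

From now on we fix $\Lambda:=w_0+1$. Under the assumptions of Lemma 2.3, we have $|\mu|<\Lambda$, and so $\operatorname{Tr}\gamma\le N$. Consequently,
$$\min_{\mathcal A_\Omega}\mathcal P=E_\Omega(M,q):=\inf\{\mathcal E_M(G):G\in\mathcal A_\Omega,\ \operatorname{Tr}G\le N\}.\tag{2.12}$$
Cutting off trial states shows that $E_\Omega(M,q)\to E(M,q)$ as $\Omega\uparrow\mathbb R^3$.

In the HF case the minimizer can be chosen to be a projection, by the argument of Bach [B]. If $e_1,e_2$ are orthonormal, then $s\mapsto\mathcal E_M\big(G+s|e_1\rangle\langle e_1|-s|e_2\rangle\langle e_2|\big)$ is a quadratic polynomial with leading coefficient
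$$-\frac12\iint\frac{|e_1(x)\otimes e_2(y)-e_2(x)\otimes e_1(y)|^2}{|x-y|}\,dx\,dy<0.\tag{2.13}$$
Thus a minimizer has at most one eigenvalue in $(0,1)$. The energy is affine in that eigenvalue, hence constant in it, and we may set it to zero.

**Definition.** A *marked state* is a minimizer $\gamma$ of (2.3), together with its data $(M,q,\Omega)$, such that
$$R_1=0,\qquad Z_1\ge Z_0,\qquad |R_j|\ge d\ \text{ for }j\ge2,\qquad q\le q_0,\qquad B_d\subset\Omega .$$
In the HF case we also require $\gamma^2=\gamma$. We call $Z_1$ its *central charge*.

**Lemma 2.4.** *Let $F\subset B_d\setminus\{0\}$ be compact and let $\zeta\in C_c^\infty(B_d\setminus\{0\})$ be real. Every marked state satisfies*
$$\rho(x)+|\phi(x)|+|\nabla\phi(x)|+\int|\gamma(x,y)|^2\big(1+|x-y|^{-2}\big)dy\le C_F\quad\text{for }x\in F,\tag{2.14}$$
$$\operatorname{Tr}\big[(1-\Delta)\zeta\gamma\zeta(1-\Delta)\big]\le C_\zeta.\tag{2.15}$$

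**Proof.** We first prove a bound of Keller–Osserman type: if $\overline{B(x_1,\ell)}\subset B_d\setminus\{0\}$, then $u(x_1)\le C\ell^{-4}$.

Let $x_0$ maximize $(\ell-|x-x_1|)^4u(x)$ on this ball. Put $s:=(\ell-|x_0-x_1|)/2$ and $\lambda:=u(x_0)$. Then $\ell^4u(x_1)\le16s^4\lambda$, and $0\le u\le16\lambda$ on $B(x_0,s)$. It suffices to bound $s^4\lambda$, so suppose that this number is large.

By Lemma 2.2, $0\le\Delta u=4\pi\rho\le C\lambda^{9/5}$ on $B(x_0,s)$. The interior gradient estimate on balls of radius $\lambda^{-2/5}$ gives $|\nabla u|\le C\lambda^{7/5}$ on $B(x_0,3s/4)$. Since $u$ is subharmonic and at most $16\lambda$, the set
$$T:=\{z\in B(x_0,s/2):u(z)\ge\lambda/2\}$$
has measure at least $cs^3$.

Let $r:=C_1\lambda^{-1/2}$. For $z\in T$, let $f$ be a fixed smooth bump function, rescaled to $B(z,r)$ and normalized in $\mathfrak H$. We choose $C_1$ so that $\|\nabla f\|^2\le\lambda/8$. On $B(z,r)$,
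$$\phi+\mu=u-w\ge\lambda/2-C\lambda^{9/10}-w_0,\qquad |g'(\rho)|\le C\lambda^{3/5}.$$
Moreover, (2.6) gives $\|\mathsf X\mathbb 1_{B(z,r)}\|_{\rm HS}^2\le C\lambda^{8/5}$. Therefore
$$\langle f,(h-\mu)f\rangle\le-\lambda/8,\qquad\|(h-\mu)f\|\le C\lambda .$$
By (2.4), $(h-\mu)(1-\gamma)\ge0$. Hence $-\lambda/8\ge\langle(h-\mu)f,\gamma f\rangle\ge-C\lambda\|\gamma f\|$, and so
$$\int_{B(z,r)}\rho\ge\langle f,\gamma f\rangle\ge\|\gamma f\|^2\ge c .$$
We integrate this over $z\in T$, and then test $\Delta u=4\pi\rho$ against a cutoff in $B(x_0,s)$. This gives
$$cs^3\le Cr^3\int_{B(x_0,3s/4)}\rho\le Cr^3\lambda s .$$
Thus $s^4\lambda\le C$, as desired.

Now (2.14) follows from Lemmas 2.2 and 2.3, the equation $\Delta\phi=4\pi\rho$, (2.2) and (2.6).

For (2.15), let $F$ be a compact neighborhood of $\operatorname{supp}\zeta$ in $B_d\setminus\{0\}$. For $\kappa\ge0$, we have $\|\Delta(\zeta f)\|\le\|(-\Delta+\kappa)(\zeta f)\|$. Together with Caccioppoli's inequality, this gives
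$$\|\zeta f\|_{H^2}\le C_\zeta\big(\|(-\Delta+\kappa)f\|_{L^2(F)}+\|f\|_{L^2(F)}\big)$$
uniformly in $\kappa$. We apply it to the equations
$$(-\Delta+\mu-\lambda_i)f_i=(\phi+\mu-g'(\rho))f_i+\theta\mathsf Xf_i .$$
Summing the squares with weights $n_i$ gives
$$\sum_in_i\|\zeta f_i\|_{H^2}^2\le C_\zeta\Big(\int_F\rho+\|\mathbb 1_F\mathsf X\|_{\rm HS}^2\Big),$$
which is bounded by (2.14). ∎

## 3. Transplantation of a Core

Set $a:=d/5$ and $A:=\{a\le|x|\le4a\}$. Fix smooth functions $0\le\chi_1,\chi_2\le1$ such that
$$\chi_1^2+\chi_2^2=1,\qquad \chi_1=1\text{ on }B_{2a},\qquad \operatorname{supp}\chi_1\subset B_{3a}.$$
Fix also $\zeta_0\in C_c^\infty(B_d\setminus\{0\};[0,1])$ equal to one near $A$. We use the energy norm
$$\|G\|_{\rm en}:=\|(1-\Delta)^{1/2}G(1-\Delta)^{1/2}\|_{\rm tr}.$$

Let $\gamma$ be a marked state, and let $\tau_\gamma=\sum_in_i|\nabla f_i|^2$ be its kinetic energy density. Its *core energy* and its *screened potential* are
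$$\mathcal C(\gamma):=\int_{B_a}\Big(\tau_\gamma-\frac{Z_1\rho}{|x|}+g(\rho)\Big)+D(\mathbb 1_{B_a}\rho)-\theta X(\mathbb 1_{B_a}\gamma\mathbb 1_{B_a}),$$
$$\Phi:=\frac{Z_1}{|x|}-(\mathbb 1_{B_a}\rho)*|\cdot|^{-1}.$$
The function $\chi_1\phi-\Phi$ vanishes at infinity. Its Laplacian is
$$4\pi(\chi_1-\mathbb 1_{B_a})\rho+2\nabla\chi_1\cdot\nabla\phi+\phi\Delta\chi_1,$$
which is supported in $A$ and bounded by (2.14). Since $\phi$ and $\Delta\phi$ are also bounded near $A$, we obtain
$$\|\phi\|_{C^{1,1/2}(A)}+\|\Phi\|_{C^{1,1/2}(A)}\le C.\tag{3.1}$$

As in geometric localization (cf. [Le]), we separate the core from its environment by the isometry
$$J:\mathfrak H\to\mathfrak H\oplus\mathfrak H,\qquad Jf:=(\chi_1f,\chi_2f).$$
The operator $\Gamma:=J\gamma J^*$ has the blocks $\Gamma_{ij}=\chi_i\gamma\chi_j$, and $\gamma=J^*\Gamma J$. From $\Gamma^2\le\Gamma$ we get
$$\Gamma_{12}\Gamma_{21}\le\Gamma_{11}-\Gamma_{11}^2,\qquad\Gamma_{21}\Gamma_{12}\le\Gamma_{22}-\Gamma_{22}^2,\tag{3.2}$$
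with equality in the HF case.

Fix finite-rank orthogonal projections $\Pi_n$ increasing to the identity of $\mathfrak H$. For $n\ge3$, divide $[1/n,1-1/n)$ into the intervals
$$I_k:=[k/n^2,(k+1)/n^2),\qquad n\le k<n^2-n.$$
Put $Q_k:=\mathbb 1_{I_k}(\Gamma_{11})$ and $Q:=\sum_kQ_k$.

Primes will refer to a second marked state $\gamma'$, which may belong to an entirely different molecule. We say that $\gamma$ and $\gamma'$ are *$n$-close* if
$$\|\Phi-\Phi'\|_{C^1(A)}+\|\Pi_n(\gamma-\gamma')\Pi_n\|+\sum_k\|\Pi_n(Q_k-Q_k')\Pi_n\|_{\rm tr}\le\frac1n,\tag{3.3}$$
and if, in the HF case, $\operatorname{rank}Q_k=\operatorname{rank}Q_k'$ for all $k$.

The goal of this section is the following result.

**Proposition 3.1.** *Let $\gamma$ be a marked state with data $(M,q,\Omega)$, and let $\gamma'$ be a marked state with central charge $Z_1'$. Let $\widetilde M$ be obtained from $M$ by replacing $Z_1$ with $Z_1'$. Then*
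$$E_\Omega(\widetilde M,q)\le E_\Omega(M,q)+\mathcal C(\gamma')-\mathcal C(\gamma)+C.\tag{3.4}$$
*For every $\varepsilon>0$ there is $n$, depending only on $\varepsilon$, $g$, $d$ and $q_0$, such that all $n$-close pairs satisfy*
$$E_\Omega(\widetilde M,q)\le E_\Omega(M,q)+\mathcal C(\gamma')-\mathcal C(\gamma)+\varepsilon.\tag{3.5}$$

Let $\widetilde{\mathcal P}$ be the functional (2.3) for $(\widetilde M,q,\Omega)$. By (2.12), its minimum is $E_\Omega(\widetilde M,q)$, so a trial state need not have exactly the right trace. Let $S$ be the set of pairs $(x,y)$ that are neither both in $B_a$ nor both outside $B_{4a}$. We begin with the energy of a general glued state.

**Lemma 3.2.** *Suppose that the kernel of $\tilde\gamma\in\mathcal A_\Omega$ agrees with that of $\gamma'$ on $B_a\times B_a$, and with that of $\gamma$ on $B_{4a}^c\times B_{4a}^c$. Set*
$$\delta:=\|\Phi'-\Phi\|_{C^1(A)}+\|\zeta_0(\tilde\gamma-\gamma)\zeta_0\|_{\rm en},\qquad\mathcal R:=\frac\theta2\iint_S\frac{|\gamma(x,y)|^2-|\tilde\gamma(x,y)|^2}{|x-y|}\,dx\,dy .$$
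*Then*
$$\widetilde{\mathcal P}(\tilde\gamma)\le\mathcal P(\gamma)+\mathcal C(\gamma')-\mathcal C(\gamma)+C(\delta+\delta^2)+\mathcal R .$$

**Proof.** The terms of (1.1) that involve only $B_a$ change by $\mathcal C(\gamma')-\mathcal C(\gamma)$. The rest of the exchange term changes by $\mathcal R$.

Outside $B_a$, the density changes by $\sigma:=\mathbb 1_A(\rho_{\tilde\gamma}-\rho)$. The definition of the energy norm and Sobolev's inequality give
$$\int_A|\tau_{\tilde\gamma}-\tau_\gamma|+\|\sigma\|_{L^1}+\|\sigma\|_{L^3}\le C\delta .\tag{3.6}$$
Since $\rho\le C$ on $A$, the remaining kinetic and $g$ terms change by at most $C(\delta+\delta^{4/3})$.

Let $\mathfrak m:=\sum_{j\ge2}Z_j\delta_{R_j}-\mathbb 1_{B_a^c}\rho$ be the exterior charge. Its potential is $\Psi:=\phi-\Phi$. The remaining electrostatic terms change by
$$\int(\Phi'-\Phi)\,d\mathfrak m-\int(\Phi'+\Psi)\sigma+D(\sigma).$$
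The last two terms are at most $C(\delta+\delta^2)$ by (3.1) and (3.6). Since $\Phi'-\Phi$ is harmonic outside $B_a$, Green's formula gives
$$\Big|\int(\Phi'-\Phi)\,d\mathfrak m\Big|=\frac1{4\pi}\Big|\int_{\partial B_a}\big[(\Phi'-\Phi)\partial_r\Psi-\Psi\,\partial_r(\Phi'-\Phi)\big]\Big|\le C\delta .$$

Finally, Gauss's law reads $Z_1-\int_{B_a}\rho=-\frac1{4\pi}\int_{\partial B_a}\partial_r\Phi$, and likewise for $\gamma'$. So the net charge of the whole system changes by at most $C\delta$. The same then holds for the penalty in (2.3). ∎

### 3.1. Fractional Occupations of a Hartree–Fock Core

The HF exchange term couples the core to all other electrons, including those in other heavy cores. To control it, we show that $\Gamma_{11}$ is nearly a projection. The idea is that fractional occupation of orbitals near the nucleus costs a large amount of exchange energy, by (2.13).

**Lemma 3.3.** *In the HF case, every marked state satisfies*
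$$\mathcal N:=\operatorname{Tr}(\Gamma_{11}-\Gamma_{11}^2)=\|\Gamma_{12}\|_{\rm HS}^2\le C,\qquad\iint_S|\gamma(x,y)|^2\big(1+|x-y|^{-2}\big)\le C.\tag{3.7}$$
*Moreover, uniformly over marked states,*
$$\operatorname{Tr}\big[(1-Q)(\Gamma_{11}-\Gamma_{11}^2)\big]\to0\quad\text{as }n\to\infty.\tag{3.8}$$

**Proof.** If $(x,y)\in S$, then either one of the two points lies in $A$, or one lies in $B_a$ and the other outside $B_{4a}$. In the second case, $\gamma(x,y)$ is the kernel of $\Gamma_{12}$ or of $\Gamma_{21}$. By (2.14), the integral in (3.7) is therefore at most $C(1+\mathcal N)$.

Take a smooth function $0\le\xi\le1$ with $\xi=0$ on $B_{3a}$ and $\xi=1$ outside $B_{4a}$. We apply Lemma 3.2 with $\gamma'=\gamma$ and $\tilde\gamma=\Gamma_{11}+\xi\gamma\xi$. By (2.15), $\delta\le C$, and so
$$\mathcal P(\Gamma_{11}+\xi\gamma\xi)\le\min\mathcal P+C(1+\mathcal N).\tag{3.9}$$
Write $\Gamma_{11}=\sum_it_i|e_i\rangle\langle e_i|$, a finite sum with $t_i>0$ and orthonormal $e_i\in H_0^1(B_{3a})$. The operator in (3.9) stays in $\mathcal A_\Omega$ when the $t_i$ are varied in $[0,1]$.

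Let $0<r<a$. Call an index $i$ *deep* if $\int_{B_r}|e_i|^2\ge3/4$, and *shallow* otherwise. In the Slater determinant of two deep orbitals, both particles lie in $B_r$ with probability at least $1/2$. The coefficient (2.13) is then at most $-1/(4r)$.

Let $L$ be any set of deep indices. It follows that
$$\mathcal P\Big(\sum_it_i|e_i\rangle\langle e_i|+\xi\gamma\xi\Big)-\frac1{8r}\sum_{i\in L}t_i(1-t_i)$$
is concave under each transfer $(t_i,t_j)\mapsto(t_i+s,t_j-s)$ with $i,j\in L$. By repeated transfers that do not increase this quantity, we make all but one of the $t_i$, $i\in L$, equal to $0$ or $1$. The resulting state has $\mathcal P\ge\min\mathcal P$. Hence, if $\beta$ is the fractional part of $\sum_{i\in L}t_i$, (3.9) gives
$$\sum_{i\in L}t_i(1-t_i)\le\beta(1-\beta)+Cr(1+\mathcal N).\tag{3.10}$$
For the shallow indices, (2.14) gives
$$\sum_{i\text{ shallow}}t_i\le4\int_{r\le|x|\le3a}\rho\le C_r .\tag{3.11}$$
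Thus $\mathcal N\le\frac14+Cr(1+\mathcal N)+C_r$. A fixed small value of $r$ proves (3.7).

To prove (3.8), put $\eta:=1/n$ and let $r$ be small again.

*Deep indices.* Let $L$ consist of deep indices with $t_i\le\eta$, and suppose that $s:=\sum_{i\in L}t_i<1$. Then (3.10) gives $s(1-\eta)\le s(1-s)+Cr$, so
$$s\le(\eta+Cr)^{1/2}.$$
If $\eta+(\eta+Cr)^{1/2}<1$, we can add indices one at a time without leaving the range $s<1$. So the bound holds for the set of all deep indices with $t_i\le\eta$. The same argument applied to $1-t_i$ treats the deep indices with $t_i\ge1-\eta$.

*Shallow indices.* By (3.11), those with $t_i\ge1-\eta$ contribute at most $C_r\eta$ to (3.8). For those with $t_i\le\eta$, choose $\zeta\in C_c^\infty(B_d\setminus\{0\};[0,1])$ equal to one on $\{r\le|x|\le3a\}$, and set
$$G:=\zeta\,\Gamma_{11}\mathbb 1(\Gamma_{11}\le\eta)\,\zeta .$$
Their contribution is at most $4\operatorname{Tr}G$. We have $\|G\|\le\eta$, and $\operatorname{Tr}(-\Delta G)\le C_r$ by (2.15). So (2.1) and Hölder's inequality give $\operatorname{Tr}G\le C_r\eta^{2/5}$.

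Altogether, the trace in (3.8) is at most $2(\eta+Cr)^{1/2}+C_r\eta^{2/5}$. We let $n\to\infty$ and then $r\to0$. ∎

### 3.2. The Glued Density Matrix

We next connect the core $\Gamma_{11}'$ to the environment $\Gamma_{22}$ without violating the Pauli principle. The partial isometries below are chosen as in Uhlmann's theorem [U].

**Lemma 3.4.** *If $\gamma$ and $\gamma'$ are $n$-close, then there is a partial isometry $U$ on $\mathfrak H$ such that*
$$\widetilde\Gamma:=\begin{pmatrix}\Gamma_{11}'&\widetilde\Gamma_{12}\\ \widetilde\Gamma_{12}^*&\Gamma_{22}\end{pmatrix},\qquad\widetilde\Gamma_{12}:=(1-1/n)^{1/2}\,U\Gamma_{12},$$
*satisfies*
$$0\le\widetilde\Gamma\le1,\qquad\|\Pi_n(\widetilde\Gamma_{12}-\Gamma_{12})\|\le3n^{-1/2}.\tag{3.12}$$
*In the HF case, we can also arrange that $U^*U=Q$.*

**Proof.** Put $F_k:=Q_k\Pi_n$ and $F_k':=Q_k'\Pi_n$, and take the polar decomposition $F_k'F_k^*=U_k|F_k'F_k^*|$. Then $U_k=Q_k'U_kQ_k$. In the HF case the ranks agree, and we extend $U_k$ to a unitary map from $\operatorname{Ran}Q_k$ onto $\operatorname{Ran}Q_k'$. In both cases,
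$$\operatorname{Tr}(U_k^*F_k'F_k^*)=\|F_k'F_k^*\|_{\rm tr}=\big\||F_k'|\,|F_k|\big\|_{\rm tr}\ge\operatorname{Tr}\big(|F_k'|\,|F_k|\big).$$
The Powers–Størmer inequality [PS] states that $\|G_1^{1/2}-G_2^{1/2}\|_{\rm HS}^2\le\|G_1-G_2\|_{\rm tr}$ for $G_1,G_2\ge0$. Hence
$$\|U_k^*F_k'-F_k\|_{\rm HS}^2\le\big\||F_k'|-|F_k|\big\|_{\rm HS}^2\le\|\Pi_n(Q_k'-Q_k)\Pi_n\|_{\rm tr}.$$

Set $U:=\sum_kU_k$. The operators $U_k^*F_k'-F_k$ have orthogonal ranges, so (3.3) gives $\|\Pi_n(U-Q)\|\le n^{-1/2}$. By (3.2), we also have $\|(1-Q)\Gamma_{12}\|\le n^{-1/2}$. These two bounds prove the second inequality in (3.12).

For any $t,t'\in\overline{I_k}$, we have $(1-1/n)t\le t'$ and $(1-1/n)(1-t)\le1-t'$. Therefore
$$(1-1/n)\,U\Gamma_{11}U^*\le\Gamma_{11}',\qquad(1-1/n)\,U(1-\Gamma_{11})U^*\le1-\Gamma_{11}' .$$
With $T:=\big((1-1/n)^{1/2}U\big)\oplus1$, this means that
$$\widetilde\Gamma\ge T\Gamma T^*\ge0,\qquad 1-\widetilde\Gamma\ge T(1-\Gamma)T^*\ge0 .\qquad∎$$

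**Proof of Proposition 3.1.** For (3.4), we use $\tilde\gamma:=J^*(\Gamma_{11}'\oplus\Gamma_{22})J$ in Lemma 3.2. Then $\delta\le C$ by (2.15) and (3.1), and $\mathcal R\le C$ by (3.7).

For (3.5), take for each $n$ an arbitrary $n$-close pair $\gamma,\gamma'$. We omit the index $n$. Let $\widetilde\Gamma$ be given by Lemma 3.4, and set
$$\tilde\gamma:=J^*\widetilde\Gamma J,\qquad \Theta:=\widetilde\Gamma-\Gamma .$$
The operator $\widetilde\Gamma$ has finite rank, and its range lies in $\operatorname{Ran}\Gamma_{11}'\oplus\operatorname{Ran}\Gamma_{22}$ because it is nonnegative. Hence $\tilde\gamma\in\mathcal A_\Omega$, and $\tilde\gamma$ satisfies the assumptions of Lemma 3.2. As the sequence of pairs is arbitrary, it suffices to show that $\delta\to0$ and $\mathcal R\to0$.

*Step 1: convergence away from the nucleus.* We claim that for every real $\zeta\in C_c^\infty(B_d\setminus\{0\})$,
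$$\|\zeta\Theta\zeta\|_{\rm en}\to0,\qquad\|\zeta\Theta_{12}\|_{\rm HS}\to0.\tag{3.13}$$

We use a compactness fact. Suppose that $G_n\to0$ weakly and that $T_n:=(1-\Delta)\zeta G_n\zeta(1-\Delta)$ is bounded in trace norm. Choose $\zeta_1\in C_c^\infty$ with $\zeta_1\zeta=\zeta$. The operator $L:=(1-\Delta)^{1/2}\zeta_1(1-\Delta)^{-1}$ is compact, and $T_n\to0$ weakly. Approximating $L$ by finite-rank operators gives
$$\|\zeta G_n\zeta\|_{\rm en}=\|LT_nL^*\|_{\rm tr}\to0 .$$

By (3.3) and (3.12), both $\Theta$ and $\Theta_{12}\Theta_{12}^*$ tend weakly to zero. The first is a difference of two nonnegative operators whose diagonal blocks satisfy (2.15). The second obeys $0\le\Theta_{12}\Theta_{12}^*\le2(\Gamma_{11}+\Gamma_{11}')$. The compactness fact thus applies to both, which proves (3.13).

Since $\tilde\gamma-\gamma=J^*\Theta J$, we conclude that $\delta\to0$. This finishes the KS case, where $\mathcal R=0$. The remaining steps concern the HF case.

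*Step 2: $\tilde\gamma$ is almost a projection.* By (3.2),
$$\operatorname{Tr}(\widetilde\Gamma-\widetilde\Gamma^2)=\mathcal N'+\mathcal N-2\|\widetilde\Gamma_{12}\|_{\rm HS}^2 .$$
Since $U^*U=Q$, Lemma 3.3 gives
$$\|\widetilde\Gamma_{12}\|_{\rm HS}^2=(1-1/n)\operatorname{Tr}\big[Q(\Gamma_{11}-\Gamma_{11}^2)\big]=\mathcal N+o(1).$$
The operators $\Gamma_{11}$ and $\Gamma_{11}'$ have equally many eigenvalues in each $I_k$. Together with (3.8), this gives $\mathcal N'\le(1-1/n)^{-2}\mathcal N+o(1)$. Thus $\operatorname{Tr}(\widetilde\Gamma-\widetilde\Gamma^2)\to0$.

Let $J_\perp f:=(\chi_2f,-\chi_1f)$, so that $JJ^*+J_\perp J_\perp^*=1$ and $\Gamma J_\perp=0$. Then
$$\operatorname{Tr}(\tilde\gamma-\tilde\gamma^2)=\operatorname{Tr}\big[J^*(\widetilde\Gamma-\widetilde\Gamma^2)J\big]+\|J^*\widetilde\Gamma J_\perp\|_{\rm HS}^2\le o(1)+\operatorname{Tr}(J_\perp^*\Theta J_\perp).$$
The last trace equals
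$$\operatorname{Tr}(\chi_2\Theta_{11}\chi_2)-2\operatorname{Re}\operatorname{Tr}(\chi_1\chi_2\Theta_{12}).$$
Both terms involve only the region $2a\le|x|\le3a$, so they are bounded by $C\|\zeta_0\Theta\zeta_0\|_{\rm tr}$. By (3.13),
$$\operatorname{Tr}(\tilde\gamma-\tilde\gamma^2)\to0.\tag{3.14}$$

*Step 3: the exchange term.* The second bound in (3.7) also holds for $\tilde\gamma$. Indeed, if one point lies in $A$, we use (2.2) away from the diagonal, and Hardy's inequality with $\|\zeta_0\tilde\gamma\zeta_0\|_{\rm en}\le C$ near it. On the rest of $S$, we use $\|\widetilde\Gamma_{12}\|_{\rm HS}^2\le\mathcal N$.

Put $m(x,y):=|\gamma(x,y)|^2-|\tilde\gamma(x,y)|^2$. Fix $0<r<a/2$ and let $S_r:=S\cap\{|x|>r,\ |y|>r\}$. We have
$$\tilde\gamma-\gamma=\chi_1\Theta_{11}\chi_1+\chi_1\Theta_{12}\chi_2+\chi_2\Theta_{12}^*\chi_1 .$$
By (3.13), with $\zeta=1$ on $\{r\le|x|\le3a\}$, this kernel tends to zero in $L^2(S_r)$. The Cauchy–Schwarz inequality then gives
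$$\iint_{S_r}|m(x,y)|\big(1+|x-y|^{-1}\big)\to0.\tag{3.15}$$

The rest of $S$ consists of $\{|x|\le r,\ |y|\ge a\}$ and its mirror image. On this set, $\big||x-y|^{-1}-|y|^{-1}\big|\le Cr$. Therefore
$$|\mathcal R|\le o(1)+Cr+\frac1a\int_{|y|\ge a}\Big|\int_{|x|\le r}m(x,y)\,dx\Big|\,dy .$$
Since $\gamma^2=\gamma$, (2.2) gives
$$\int_{|x|\le r}m(x,y)\,dx=\rho(y)-\rho_{\tilde\gamma}(y)+\rho_{\tilde\gamma-\tilde\gamma^2}(y)-\int_{|x|>r}m(x,y)\,dx .$$
For $|y|\ge a$, the function $m(x,y)$ vanishes unless $(x,y)\in S$. So the right side tends to zero in $L^1(\{|y|\ge a\})$, by (3.6), (3.14) and (3.15). Hence $\limsup|\mathcal R|\le Cr$, and letting $r\to0$ proves (3.5). ∎

## 4. Proof of Theorems 1.1–1.3

**Proof of Theorem 1.1.** Fix $\varepsilon>0$ and take $n$ from Proposition 3.1.

By (3.1), the functions $\Phi$ of all marked states form a precompact subset of $C^1(A)$. The operators $\Pi_n\gamma\Pi_n$ and $\Pi_nQ_k\Pi_n$ lie in a bounded subset of a finite-dimensional space. In the HF case, (3.7) gives $\operatorname{rank}Q_k\le Cn$. We can therefore divide all marked states, of all central charges, into finitely many *types* such that any two states of the same type are $n$-close.

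Let $\gamma$ and $\gamma'$ have the same central charge $Z$. Then $\widetilde M=M$ in (3.4), and so $\mathcal C(\gamma)\le\mathcal C(\gamma')+C$. Hence the infimum $\mathcal C_Z$ of the core energy over marked states with central charge $Z$ is finite, and
$$0\le\mathcal C(\gamma)-\mathcal C_Z\le C.\tag{4.1}$$

For an integer $Z\ge Z_0$, we define its *signature* by
$$\Sigma(Z):=\Big\{\Big(\text{type of }\gamma,\ \Big\lfloor\frac{\mathcal C(\gamma)-\mathcal C_Z}{\varepsilon}\Big\rfloor\Big):\ \gamma\text{ is a marked state with central charge }Z\Big\}.$$
By (4.1), all signatures are subsets of one finite set. We put two integers $Z,Z'\ge Z_0$ into the same class when $\Sigma(Z)=\Sigma(Z')$. Each $Z<Z_0$ forms a class by itself. This is a finite partition of $\mathbb N^+$, and (1.3) is trivial for the classes below $Z_0$.

Let $M$ and $M'$ be as in the theorem, with $R_1=0$ and with central charges $Z,Z'\ge Z_0$ of equal signature. Let $q\le q_0$, let $\Omega$ be large, and let $\gamma$ be a marked state with data $(M,q,\Omega)$. Since $\Sigma(Z)=\Sigma(Z')$, some molecule has a marked state $\gamma'$ with central charge $Z'$ and with the same type as $\gamma$, such that
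$$\mathcal C(\gamma')-\mathcal C_{Z'}\le\mathcal C(\gamma)-\mathcal C_Z+\varepsilon .$$
By (3.5),
$$E_\Omega(M',q)\le E_\Omega(M,q)+\mathcal C_{Z'}-\mathcal C_Z+2\varepsilon .$$
Exchanging the roles of $Z$ and $Z'$ and letting $\Omega\uparrow\mathbb R^3$, we obtain
$$\big|E(M',q)-E(M,q)-(\mathcal C_{Z'}-\mathcal C_Z)\big|\le2\varepsilon.\tag{4.2}$$

The estimate (4.2) applies in particular to the isolated neutral atom, where it reads
$$\big|E_{\rm at}(Z')-E_{\rm at}(Z)-(\mathcal C_{Z'}-\mathcal C_Z)\big|\le2\varepsilon .$$
Subtracting gives $|\mathcal B(M',q)-\mathcal B(M,q)|\le4\varepsilon$. Starting from $\varepsilon/4$ instead of $\varepsilon$ yields (1.3). ∎

**Proof of Theorem 1.2.** Choose $Z_*$ so large that $\{1,\dots,Z_*\}$ meets every class constructed above. Set $p(Z):=Z$ for $Z\le Z_*$. For $Z>Z_*$, let $p(Z)$ be the smallest member of the class of $Z$. We replace the nuclei with $Z_j>Z_*$ one at a time. Since (1.3) holds for arbitrary charges of the other nuclei, each replacement changes $\mathcal B$ by at most $\varepsilon$. ∎

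**Proof of Theorem 1.3.** For each $k\in\mathbb N^+$, take the partition of Theorem 1.1 with $\varepsilon=d=1/k$ and $q_0=k$. A diagonal argument gives a subsequence, still denoted by $z_n$, such that $z_n\ge n$ and all terms with $n\ge k$ lie in one class of the $k$-th partition.

Suppose that the internuclear distances of $M$ are at least $1/k$ and that $q\le k$. Replacing the nuclei in $I$ one at a time, we obtain
$$|I|^{-1}\big|\mathcal B(M^I[z_n],q)-\mathcal B(M^I[z_{n'}],q)\big|\le\frac1k\quad\text{for all }n,n'\ge k .$$
This is the required uniform Cauchy property. ∎
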